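\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Im{\operatorname{Im}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Ex{{\mathbb E}}
\def\cN{{\mathcal N}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\mus{\mu_{\rm s}}

\begin{document}

\title[Singular Spectral Types]{Singular Spectral Types of Schr\"odinger Operators with Almost Coulomb Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev proved that a potential with $|V(x)|\le h(x)/(1+x)$ can produce embedded singular continuous spectrum, however slowly $h$ tends to infinity. We determine all singular measures that can be embedded when $h$ grows slowly. For regular $h=O(\log\log x/(\log\log\log x)^4)$, a measure on $(0,\infty)$ is equivalent to the embedded singular part of the spectral measure for some $V=o(h(x)/x)$ if and only if it is carried by countably many compact sets, each of which can be covered by $o(h(x)^2)$ intervals of length $1/x$. The potential can be chosen so that the wave operators exist. The restriction on $h$ is close to optimal: the criterion is false as soon as $h$ is not $O(\log\log x)$.
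\end{abstract}

\maketitle

\section{Introduction}

Consider the operator
\[ H_V=-\frac{d^2}{dx^2}+V(x) \]
in $L^2(0,\infty)$, with a bounded real potential and the Dirichlet boundary condition. Let $u(x,E)$ solve $-u''+Vu=Eu$, $u(0)=0$, $u'(0)=1$. Let $\mu$ be the spectral measure, so that $f\mapsto\int f(x)u(x,E)\,dx$ is unitary onto $L^2(\mu)$. We write $\mus$ for the restriction to $(0,\infty)$ of the singular part of $\mu$, point masses included. If $V\in L^1$, then $\mus=0$. If $V\in L^2$, the absolutely continuous part of $\mu$ is equivalent to Lebesgue measure on $(0,\infty)$ \cite{DK}. The positive part of $H_V$ is then determined, up to unitary equivalence, by the measure class of $\mus$. We ask which classes are possible under the bound
\begin{equation}\label{env}
|V(x)|\le\frac{h(x)}{1+x}.
\end{equation}

For bounded $h$ there can be embedded eigenvalues \cite{WvN}, but their sum is finite \cite{KLS}. For every $h$ tending to infinity, Naboko \cite{Nab} and Simon \cite{Sim1} obtained dense point spectrum. Kiselev \cite{K}, answering a question from \cite{Sim2}, showed that every such $h$ also allows singular continuous spectrum, and that the wave operators $\lim_{t\to\pm\infty}e^{itH_V}e^{-itH_0}$ may exist at the same time. The published version of \cite{K} also excludes singular continuous spectrum for bounded $h$. Kiselev's Cantor set is generated by his construction and is not prescribed, and the measure $\mus$ is not identified.

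More is known for much larger potentials. Denisov \cite{Den} embedded singular continuous spectrum with $V\in L^2$, and Killip and Simon \cite{KS} described all spectral measures in that class. For $V=O(x^{-\alpha})$, $1/2<\alpha\le1$, Remling \cite{Rem} bounded the Hausdorff dimension of $\mus$ by $2(1-\alpha)$. Denisov and Kupin \cite{DeKu} gave examples of positive dimension under power bounds on $\int_x^\infty V^2$. See \cite{DeKi} for a survey. We know of no earlier description of the possible singular parts under \eqref{env} for slowly growing unbounded $h$.

Let $\cN(K,r)$ be the least number of closed intervals of length $r$ that cover $K$. We call a measure on $(0,\infty)$ \emph{$h$-thin} if it is carried by a countable union of compact sets $K\subset(0,\infty)$, each satisfying
\begin{equation}\label{thin}
\cN(K,1/x)=o\big(h(x)^2\big),\qquad x\to\infty.
\end{equation}
Our main result is the following.

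\begin{theorem}\label{main}
Let $h$ be positive, nondecreasing and unbounded, and suppose that for large $x$
\begin{equation}\label{reg}
h(x^{\log x})\le Ch(x),
\end{equation}
\begin{equation}\label{slow}
h(x)\le C\,\frac{\log\log x}{(\log\log\log x)^4}.
\end{equation}
For a finite Borel measure $\nu$ on $(0,\infty)$ the following are equivalent.

{\rm(a)} There is a potential $V(x)=o(h(x)/x)$ for which $\mus$ and $\nu$ have the same null sets.

{\rm(b)} The measure $\nu$ is $h$-thin.

\noindent If they hold, $V$ can be chosen so that \eqref{env} holds for all $x$, $V$ vanishes on any given bounded interval, and the wave operators exist. The implication {\rm(a)}$\Rightarrow${\rm(b)} does not require \eqref{slow}.
\end{theorem}

For example, consider a symmetric Cantor set in $(0,\infty)$ whose $n$th generation consists of $2^n$ intervals of length $r_n\le r_{n-1}/3$. Its natural measure satisfies (a) exactly when $2^n=o(h(1/r_n)^2)$.

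Every function tending to infinity dominates, for large $x$, one to which Theorem~\ref{main} applies. We therefore get the following statement, which contains the existence theorems of \cite{Nab,Sim1,K}.

\begin{corollary}\label{cor}
Let $h$ be any positive function tending to infinity. Let $S\subset[0,\infty)$ be a nonempty closed set without isolated points, and let $Z\subset(0,\infty)$ be at most countable. There is a potential satisfying \eqref{env} such that $\sigma_{\rm sc}(H_V)=S$, the set of positive eigenvalues of $H_V$ is $Z$, and the wave operators exist.
\end{corollary}

One would like to remove \eqref{slow} from Theorem~\ref{main}. This is impossible.

\begin{theorem}\label{fail}
Let $h$ be positive and nondecreasing, with $x^{-\gamma}h(x)$ eventually nonincreasing for some $\gamma<1/2$. Suppose that $\limsup_{x\to\infty}h(x)/\log\log x=\infty$. Then there is a compact set $K\subset[1,2]$ satisfying \eqref{thin}, and a probability measure on $K$ which is singular with respect to the spectral measure of every $H_V$ with $V=O(h(x)/x)$.
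\end{theorem}

Thus for $h=(\log\log x)^a$ thinness is necessary for all $a>0$, sufficient for $a<1$, and not sufficient for $a>1$. We do not settle the case $a=1$.

Let us describe the construction. Its general plan is Kiselev's. One follows finitely many energies, regards $1/\int_0^xu^2$ as the mass of an energy, splits the energies repeatedly with almost no loss of mass, and passes to a weak limit. Three further tools are needed to reach every thin measure.

The first controls the solutions at $N$ arbitrary energies with a potential of size $\sqrt N/x$, where a sum of Wigner--von Neumann terms would cost $N/x$. It also keeps other energies from resonating. The second splits an energy into many, with prescribed positions and masses. To do this we make the equation imitate the Jacobi matrix of the desired configuration. For $N$ new energies within distance $\delta$ of the old ones, the work has to begin early, since it reduces $\log(1/(x\delta))$ by a factor $e^{O(\sqrt N)}$. This is the origin of the double logarithm. The third tool removes a small part of $\nu$ so that the remainder branches only in short, widely separated ranges of scales.

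These tools occupy Sections~\ref{strack}--\ref{sprune}, and the potential is built in Section~\ref{scon}. Sections~\ref{ssize} and~\ref{sid} complete the proof of Theorem~\ref{main}. Theorem~\ref{fail} is proved in Section~\ref{sfail}.

\section{A Tracking Lemma}\label{strack}

Fix $k>0$. To a real solution $y$ of $-y''+Vy=Ey$ we attach the function $\zeta=e^{-ikx}(y'/k+iy)$, so that $y=\Im(e^{ikx}\zeta)$. Writing $U=V-E+k^2$ and $e^{ikx}\zeta=|\zeta|e^{i\theta}$, we have the Pr\"ufer equations
\begin{equation}\label{pruf}
\zeta'=\frac{U}{2ik}\big(\zeta-e^{-2ikx}\bar\zeta\big),\qquad
(\log|\zeta|)'=\frac U{2k}\sin2\theta,\qquad \theta'=k-\frac Uk\sin^2\theta .
\end{equation}
We identify $\C$ with $\R^2$. For $E=k^2$, let $M_k(x,x')\in SL_2(\R)$ be the matrix taking $\zeta(x)$ to $\zeta(x')$. Recall that $\|M^{-1}\|=\|M\|$ in $SL_2(\R)$. If $\cC$ denotes complex conjugation, the maps $c\,\cC$, $c\in\C$, are exactly the symmetric traceless matrices, and $\|c\,\cC\|=|c|$.

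In Sections~\ref{strack}--\ref{ssplit} we fix $b\ge2$ and work with momenta $k\in[1/b,b]$. Constants depend only on $b$. We take an integer $\Lambda\ge\Lambda_0(b)$, with $\Lambda_0(b)$ sufficiently large, and an integer $N$, and we set
\[ 4\le N\le\Lambda^2,\qquad T=\Lambda^7,\qquad P=\Lambda^9. \]
The \emph{duration} of an interval $[t,t']$ is $\log(t'/t)$. A potential on $[t,t']$ is \emph{admissible} if
\[ |V(x)|\le\frac{C_0\sqrt N}{x},\qquad \Big|\int_t^xV\Big|\le\frac1\Lambda,\qquad \int_t^{t'}V=0, \]
where $C_0=C_0(b)\ge1$ is a constant determined by the proofs below. If $t'=\infty$, the last condition is dropped. A family of at most $N$ momenta $k_j$ is \emph{resolved at $t$} if $e^P/t\le1/b$ and $|k_i-k_j|\ge e^P/t$ for $i\ne j$. A momentum $k\in[1/b,b]$ is \emph{remote} if $|k-k_j|\ge1/b$ for all $j$. We use the same words for the corresponding energies.

\begin{lemma}\label{aver}
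Let $e^P/t\le\Delta\le1/b$, $\eta=(t\Delta)^{-1/2}$ and $\ell=\eta t$. Let an interval $[t,t']$ of duration $d\ge1$ be divided into intervals $J$ with lengths in $[\ell,2\ell]$ and right ends $x_J$, and write $\langle\cdot\rangle_J$ for the mean over $J$. Given a real function $W$ with $|W|\le w$, $w\ge1$, put
\begin{equation}\label{VW}
V(x)=\frac{W(x)-\langle W\rangle_J}{x_J},\qquad c_k(x)=\frac i{2k}\langle We^{-2ik\,\cdot}\rangle_J\qquad(x\in J).
\end{equation}
Then $M_k(t,x)$ differs from the transfer matrix of $\zeta'=c_k(x)\bar\zeta/x$ by at most $\eta e^{Cwd}$.
\end{lemma}

\begin{proof}
Let $A$, $\tilde A$ be the coefficient matrices of the two equations and $M$, $\tilde M$ their transfer matrices. Both $\|A\|$ and $\|\tilde A\|$ are at most $Cw/x$. Since $\int_JV=0$ and $1/\ell\le\eta$, both $\int_JA$ and $\int_J\tilde A$ equal $|J|x_J^{-1}(c_k+O(w\eta))\cC$. Hence $\|\int_t^x(A-\tilde A)\|\le Cw\eta d$. Now integrate by parts in $\tilde M^{-1}M-1=\int_t^x\tilde M^{-1}(A-\tilde A)M$.
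\end{proof}

All our potentials have the form \eqref{VW} with $w\le C\sqrt N$, and so they are admissible. The basic example is
\begin{equation}\label{trig}
W=\sum_j4k_j\Im\big(c_je^{2ik_jx}\big),\qquad |k_i-k_j|\ge\Delta\quad(i\ne j).
\end{equation}
Since $1/(\ell\Delta)=\eta$, Lemma~\ref{aver} with $w=1+4b\sum|c_j|$ gives
\begin{equation}\label{trigM}
M_{k_j}(t,x)=\exp\big(\log(x/t)\,c_j\cC\big)+O(\eta e^{Cwd}),\qquad M_k(t,x)=1+O(\eta e^{Cwd})\quad\text{for remote }k.
\end{equation}
Thus we can realize any positive matrices of determinant one, at the cost $\sum|c_j|$. The next lemma produces growth at all $k_j$ much more cheaply, but gives no control of directions. The product used in its proof goes back to Salem and Zygmund \cite{SZ}.

\begin{lemma}\label{pump}
Let the $k_j$ be resolved at $t$. There is an admissible potential on $[t,te^T]$ such that $\log\|M_{k_j}(t,te^T)\|\ge10T$ for all $j$, and $\log\|M_k(t,te^T)\|\le T/20$ for all remote $k$.
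\end{lemma}

\begin{proof}
Take $\Delta=e^P/t$. Divide the interval into $40T$ slots of duration $1/40$, and each slot into intervals $J$ as in Lemma~\ref{aver}. On each slot put
\[ W=\frac{160\sqrt N}\sigma\,\Im\prod_j\Big(1+\frac{i\sigma k_j}{\sqrt N}\sin(2k_jx+\omega_j)\Big), \]
where $\sigma\le1/b$, and the phases $\omega_j$ are uniformly distributed and independent for all $j$ and all slots. The product has modulus at most $2$, so $|W|\le320\sqrt N/\sigma$. Write $W=W_1+W_2$, where $W_1$ is the part linear in the sines. It has the form \eqref{trig} with $c_j=40e^{i\omega_j}$.

Expand $W_2$ in the orthonormal functions $\exp i(\pm\omega_{j_1}\pm\dots\pm\omega_{j_n})$, $n\ge3$. The numbers $\pm k_j$ are $\Delta$-separated, so $\sum_{j,\pm}|\langle e^{2i(\alpha\pm k_j)\cdot}\rangle_J|^2\le6$ for every real $\alpha$. Summing over the last index first, we find for every real $k$
\[ \Ex\,|\langle W_2e^{-2ik\,\cdot}\rangle_J|^2\le\frac{160^2N}{\sigma^2}\sum_{n\ge3}\Big(\frac{\sigma^2b^2}{4N}\Big)^n6(2N)^{n-1}\le C\sigma^4 . \]
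Let $\xi_l(k)$ be the integral of $b|\langle W_2e^{-2ik\,\cdot}\rangle_J|\,dx/x$ over the $l$th slot, where $J\ni x$. Fix $\sigma=\sigma(b)$ so that $\Ex\,\xi_l(k)\le10^{-3}$.

Put $Z(k)=T^{-1}\sum_l(\xi_l(k)-\Ex\,\xi_l(k))$. Since $|W_2|\le CN$, this function has Lipschitz constant at most $CN\ell$, and hence $\sup|Z|^3\le CN\ell\int Z^2dk$. Plancherel's theorem gives $\int\xi_l^2\,dk\le CN^2/\ell$. By independence, $\Ex\int Z^2dk\le CN^2/(T\ell)$. Thus $\Ex\sup|Z|^3\le CN^3/T\le C/\Lambda$, and with probability at least $2/3$
\begin{equation}\label{xi}
\sum_l\xi_l(k)\le0.045\,T\qquad\text{for all }k.
\end{equation}

By Lemma~\ref{aver} we may replace the equation by $\zeta'=(c+c')\bar\zeta/x$. Here $c=40e^{i\omega_j}$ if $k=k_j$, $c=0$ if $k$ is remote, and the integral of $|c'|/x$ over the $l$th slot is at most $\xi_l(k)$. This changes the transfer matrix by at most $\eta e^{C\Lambda^8}\le e^{-P/3}$. The claim for remote $k$ now follows from \eqref{xi}.

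For $k=k_j$, the transfer matrix of a slot with $c'$ omitted is $B=\cosh1+e^{i\omega_j}(\sinh1)\,\cC$. By variation of constants, the matrix $\tilde B$ with $c'$ included satisfies $\log\|\tilde BB^{-1}\|\le e^2\xi_l(k_j)$. So along a fixed solution $\log|\zeta|$ gains at least $\log(|B\zeta|/|\zeta|)-e^2\xi_l(k_j)$ in the slot. Given the earlier slots, the first term lies in $[-1,1]$ and has mean $\log\cosh1>0.4$. By Chebyshev's inequality these terms add up to at least $12T$ for every $j$, except with probability $CN/T$. Together with \eqref{xi}, this proves the lemma.
\end{proof}

We say that a path $\Gamma(x)$ in $SL_2(\R)$ has \emph{speed} at most $v$ if $\|\Gamma(x')\Gamma(x)^{-1}\|\le(x'/x)^v$ for $x\le x'$.

\begin{lemma}[Tracking Lemma]\label{track}
Let the $k_j$ be resolved at $t$, and let $t<t'\le\infty$. Let $\Gamma_j$ be paths on $[t,t']$ with $\Gamma_j(t)=1$. Suppose that one of them has speed at most $\sqrt N$ and the others have speed at most $1$. There is an admissible potential on $[t,t']$ such that for $t\le x\le x'\le t'$
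\[ \|M_{k_j}(t,x)\Gamma_j(x)^{-1}\|\le e^P,\qquad \|M_k(x,x')\|\le e^P(x'/x)^{1/20}\quad\text{for remote }k. \]
\end{lemma}

\begin{proof}
Divide $[t,t']$ into blocks of duration $4T$, and put $V=0$ on what is left over. Let $p^*=C\Lambda^8$ bound $\log\|M_k\|$ for all admissible potentials on intervals of duration $T$. We arrange inductively that $\log\|M_{k_j}(t,x)\Gamma_j(x)^{-1}\|\le p^*+4$ at the ends of the blocks.

Consider a block $[x,xe^{4T}]$, and put $\cE_j=M_{k_j}(t,x)\Gamma_j(xe^{4T})^{-1}$. Divide the block into four parts of duration $T$. In the first part use a single term of \eqref{trig}, with $|c_j|\le4\sqrt N$, for the index of the fast path. By the polar decomposition, we can choose it to reduce $\log\|\cE_j\|$ by $\min(\log\|\cE_j\|,4\sqrt NT)$. Absorb the transfer matrices of this part into the $\cE_j$. Then $d_j=\log\|\cE_j\|\le p^*+5T$ for all $j$.

In the fourth part we use Lemma~\ref{pump}. Let $\Pi_j$ be its transfer matrices, and $p_j=\log\|\Pi_j\|\in[10T,p^*]$. A positive matrix of determinant one and norm at most $3$ can turn a given line through any angle up to $\pi/4$. Hence a product $B_j$ of two such matrices takes the major axis of the image of the unit circle under $\cE_j$ to the line most contracted by $\Pi_j$. This gives
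\[ \|\Pi_jB_j\cE_j\|\le9\big(e^{d_j-p_j}+e^{p_j-d_j}\big)\le18e^{p^*}. \]
We realize the factors of all the $B_j$ in the second and third parts by \eqref{trig}, with $\sum|c_j|\le2N/T\le1$. The errors in \eqref{trigM} contribute at most $e^{C\Lambda^8-P/2}$, so the induction closes.

For remote $k$, a whole block has $\log\|M_k\|\le T/20+1$. Inside a block all the logarithms in question change by at most $C\Lambda^8\le P/4$. The lemma follows.
\end{proof}

\section{Continuity and Holding Lemmas}\label{shold}

In this section and the next we use three more parameters,
\begin{equation}\label{par}
L\ge\Lambda^{10},\qquad D=\Lambda^8L,\qquad \lambda=e^{2\sqrt N}\Lambda^3D .
\end{equation}
We assume that the points $t,t',t_0,t_2$ below lie in $[1,\exp(e^{3\Lambda})]$, and that the potential already constructed satisfies $|V|\le1$ and $\int|V|\le e^P$. Put
\[ R(x,E)^2=u(x,E)^2+\frac{u'(x,E)^2}{E},\qquad Q(x,E)=\int_0^xu(s,E)^2\,ds . \]
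On an interval of length one, $|\zeta|$ changes by a bounded factor and $\int|\zeta|^2\le C\int y^2$. In particular $\int_0^xR^2\le C(Q(x)+R(x)^2)$, and $\int_0^xR^2\le CQ(x)$ for $x\ge1$.

We say that $E$ is \emph{at rest at $t$} if
\[ e^{-1.1D}\le\frac{tR(t,E)^2}{Q(t,E)}\le e^{-0.9D},\qquad Q(x,E)\le te^{2D}R(x,E)^2\quad(x\le t). \]
The following is a version of the Continuity Lemma of \cite{K}.

\begin{lemma}[Continuity Lemma]\label{cont}
Let $E_0=k^2$ be at rest at $t$, and let $I=\{E:|E-E_0|\le e^{-\lambda}/t\}$. Form $\zeta(x,E)$ from $u(x,E)$ with this fixed $k$. Then for $E\in I$ and $x\le t$
\[ \zeta(x,E)=\zeta(x,E_0)\big(1+O(e^{-\lambda/2})\big),\qquad Q(x,E)\le Cte^{2D}R(x,E)^2 . \]
Both $Q(t,E)$ and $\int_0^tu(x,E)u(x,E_0)\,dx$ equal $Q(t,E_0)(1+O(e^{-\lambda/2}))$, and
\begin{equation}\label{upper}
\mu(I)\le\big(1+Ce^{-\lambda/2}\big)/Q(t,E_0).
\end{equation}
\end{lemma}

\begin{proof}
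From $(u'\partial_Eu-u\,\partial_Eu')'=u^2$ we get
\begin{equation}\label{dtheta}
\partial_E\theta=\frac{Q}{k|\zeta|^2}.
\end{equation}
Move $E$ away from $E_0$. As long as $|\log(\zeta(x,E)/\zeta(x,E_0))|\le1$ for all $x\le t$, we have $Q\le Cte^{2D}|\zeta|^2$, and so $\partial_E\theta\le Cte^{2D}$. By \eqref{pruf},
\[ \big|\partial_E\log|\zeta|\big|\le Ct+C\int_0^t|U|\,\partial_E\theta\,dx\le Cte^{2D+P}. \]
The logarithm is therefore at most $Ce^{2D+P-\lambda}\le e^{-\lambda/2}$, and the argument continues over all of $I$. The statements about integrals follow. Parseval's identity for $u(\cdot,E_0)\chi_{[0,t]}$ gives \eqref{upper}.
\end{proof}

\begin{lemma}[Holding Lemma]\label{hold}
Let the energies $E_j$ be resolved at $t$ and satisfy
\begin{equation}\label{H}
Q(x,E_j)\le te^{3\lambda}R(x,E_j)^2\quad(x\le t),\qquad tR(t,E_j)^2\le e^LQ(t,E_j).
\end{equation}
If $[t,t']$ has duration at least $10\lambda$, one application of the Tracking Lemma puts all $E_j$ at rest at $t'$. Moreover, $Q(t',E_j)\le(1+e^{-P})Q(t,E_j)$ for each $j$ such that
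\begin{equation}\label{deep}
tR(t,E_j)^2\le e^{-4P}Q(t,E_j).
\end{equation}
\end{lemma}

\begin{proof}
We omit $E_j$ from the notation. Let $d_0=\log(Q(t)/(tR(t)^2))\in[-L,3\lambda]$. Let $d(x)$ move from $d_0$ to $D$ at unit rate in $\log x$ and then stay constant. Take $\Gamma_j(x)$ symmetric, with eigenvector $\zeta(t)$ and corresponding eigenvalue $(te^{d_0-d(x)}/x)^{1/2}$. Its speed is at most $1$, and the Tracking Lemma gives
\[ e^{-2P}\le\frac{xR(x)^2e^{d(x)}}{Q(t)}\le e^{2P}. \]
Hence $Q(t')-Q(t)\le e^{2P}(e^{-d_0}+e^{3\Lambda-D})Q(t)$. This proves the last claim, and shows that $Q(t')\le e^{2L}Q(t)$ in every case. So $Q(x)/R(x)^2\le xe^{d(x)+2L+2P}$ on $[t,t']$. For $x\le te^{3\lambda}$ this is at most $te^{7\lambda}\le t'$, while for larger $x$ we have $d(x)=D$. Both conditions of rest follow.
\end{proof}

\section{A Splitting Lemma}\label{ssplit}

For $w=(a,a')\in\R^2$ write $w^\perp=(-a',a)$. We begin with the classical representation of a Jacobi matrix as a canonical system (see \cite{Rem2}), adding rough bounds.

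\begin{lemma}\label{jac}
Let $\tau_1,\dots,\tau_m\in[-1,1]$, $m\le N$, be $e^{-L}$-separated. Let $p_i\ge e^{-2L}$ and $\sum p_i=1$. There are vectors $w_0=(1,0),w_1,\dots,w_m$ with $|\log|w_l||\le3N^2L$ such that the recursion
\begin{equation}\label{rec}
z_0=(1,0),\qquad z_{l+1}=z_l+\tau\langle w_l,z_l\rangle w_l^\perp
\end{equation}
gives, for $\tau=\tau_i$,
\[ \sum_{l=0}^{m-1}\langle w_l,z_l\rangle^2=\frac1{p_i},\qquad \langle w_m,z_m\rangle=0 . \]
\end{lemma}

\begin{proof}
Let $\pi_0=1,\pi_1,\dots,\pi_{m-1}$ be the orthonormal polynomials of $\sum p_i\delta_{\tau_i}$. They satisfy
\[ \tau\pi_l=a_{l+1}\pi_{l+1}+\beta_l\pi_l+a_l\pi_{l-1},\qquad 0\le l<m, \]
where we set $\pi_{-1}=0$ and $a_0=a_m=1$, and the last relation defines $\pi_m$. Then $\pi_m(\tau_i)=0$. Also $\sum_{l<m}\pi_l(\tau_i)^2=1/p_i$, because the matrix $(\sqrt{p_i}\,\pi_l(\tau_i))$ is orthogonal.

Put $w_{-1}=(0,-1)$, and define $w_{l+1}$ by $a_{l+1}w_{l+1}+\beta_lw_l+a_lw_{l-1}=0$. By induction $a_l\langle w_l,w_{l-1}^\perp\rangle=1$. The numbers $f_l=\langle w_l,z_l\rangle=\langle w_l,z_{l+1}\rangle$, with $f_{-1}=0$, therefore satisfy
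\[ a_{l+1}f_{l+1}=a_{l+1}\langle w_{l+1},z_l\rangle+\tau f_l=(\tau-\beta_l)f_l-a_lf_{l-1}. \]
So $f_l=\pi_l(\tau)$, which gives both identities.

We have $a_l\le1$ and $|\beta_l|\le1$. For $l<m$, the product $a_1\cdots a_l$ is the norm of the monic multiple of $\pi_l$, and some $\tau_i$ is at distance at least $e^{-L}/2$ from all its zeros. Hence $a_l\ge e^{-L}(e^{-L}/2)^l\ge e^{-2NL}$. This gives $|w_l|\le(2e^{2NL})^N\le e^{3N^2L}$. Finally $|w_l|\ge1/|w_{l-1}|$.
\end{proof}

\begin{lemma}[Splitting Lemma]\label{split}
Let $\delta>0$, $t_0=e^{-\lambda}/\delta$, $t_2=e^{2L}/\delta$, and suppose that $\Delta=e^{10\lambda}\delta\le1/b$. Let the energies $E_j=k_j^2$ be at rest at $t_0$, with $|k_i-k_j|\ge\Delta$ for $i\ne j$. For each $j$ let energies $E_{ji}\in[b^{-2},b^2]$ and weights $p_{ji}$ be given, at most $N$ in total, such that
\[ |E_{ji}-E_j|\le\delta,\qquad |E_{ji}-E_{ji'}|\ge\delta e^{-L}\ \ (i\ne i'),\qquad p_{ji}\ge e^{-2L},\qquad \sum_ip_{ji}=1 . \]
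There is an admissible potential on $[t_0,t_2]$ such that at $t_2$ the energies $E_{ji}$ are resolved and satisfy \eqref{H} and \eqref{deep}, and
\begin{equation}\label{mass}
Q(t_2,E_{ji})\le(1+e^{-L})\,\frac{Q(t_0,E_j)}{p_{ji}} .
\end{equation}
\end{lemma}

\begin{proof}
1. We first set up an equation for the energies near one $E_j$, and omit the index $j$ where possible. Let $Q_0=Q(t_0,E_j)$ and $y_1=u(\cdot,E_j)/\sqrt{Q_0}$. Let $y_2$ be the solution at the same energy with $y_1'y_2-y_1y_2'=\delta$ and $\zeta_2(t_0)\perp\zeta_1(t_0)$. Put $y=(y_1,y_2)$, and let $\Xi(x)$ be the matrix with columns $\zeta_1,\zeta_2$. Then
\[ \Xi(x)=M_k(t_0,x)\Xi(t_0),\qquad \det\Xi=\delta/k,\qquad \langle y,v\rangle=\Im(e^{ikx}\,\Xi v)\quad(v\in\R^2). \]
For $E=E_j+\tau\delta$, $|\tau|\le1$, define $z(x)\in\R^2$ by $u(x,E)=\sqrt{Q_0}\langle y,z\rangle$ and $u'(x,E)=\sqrt{Q_0}\langle y',z\rangle$. Variation of constants gives
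\begin{equation}\label{can}
z'=\tau\langle y,z\rangle y^\perp,\qquad z(0)=(1,0),
\end{equation}
and $R(x,E)^2$ is within a factor $2$ of $Q_0|\Xi z|^2$. The first component of $z(t_0)$ is the real part of $\zeta(t_0,E)/\zeta(t_0,E_j)$. By \eqref{can}, the second is $\tau Q_0^{-1}\int_0^{t_0}u(x,E)u(x,E_j)\,dx$. So the Continuity Lemma yields
\begin{equation}\label{init}
z(t_0)=(1,\tau)+O(e^{-\lambda/2}).
\end{equation}

Apply Lemma~\ref{jac} to $\tau_i=(E_{ji}-E_j)/\delta$ and $p_{ji}$. By \eqref{init}, the interval $[0,t_0]$ has already carried out the first step of \eqref{rec}. We shall carry out each further step on an interval, called a cavity, where $y$ is almost parallel to $w_l$ and $\int|y|^2$ is almost $|w_l|^2$. On the intervals between the cavities, called barriers, $y$ will be negligible.

2. Call $\log(1/(x\delta))$ the \emph{lead} at $x$. It equals $\lambda$ at $t_0$, and it will remain at least $\Lambda^2D$ throughout all barriers and cavities. We use positive reference matrices of determinant $\delta/k$. For $0\le l<m$, let $\Sigma_l(x)$ have the eigenvector $w_l$ with eigenvalue $(e^{-D}/x)^{1/2}$. Let the constant matrix $\Sigma_m$ have the eigenvector $w_m^\perp$ with eigenvalue $(\delta e^{-D/10})^{1/2}$. The bound on the lead gives $x\|\Sigma_l(x)\|^2\le e^{-D}$ for all $l$.

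At each moment every $j$ has a current reference matrix $\Sigma$, initially $\Sigma_0$. We maintain, for all $j$,
\begin{equation}\label{inv}
\|\Xi\Sigma^{-1}\|\le e^{D/20}\ \text{ before each barrier},\qquad \|\Xi\Sigma^{-1}\|\le e^P\ \text{ after it}.
\end{equation}
The first bound holds at $t_0$, because $E_j$ is at rest.

3. A \emph{barrier} advances one index $j$ from $\Sigma_{l-1}$ to $\Sigma_l$, and the other indices keep their reference matrices. If it starts at a point $t$ with lead $\rho$, it ends at $t'=te^{\rho/\sqrt N}$. Its duration is thus at least $D$. For each $j$, with $\Sigma$ the reference matrix at the end, write $\Sigma(t')\Xi(t)^{-1}=Oe^X$, where $O$ is a rotation and $X$ is symmetric and traceless. Put
\[ \Gamma_j(x)=\exp\Big(\frac{\log(x/t)}{\log(t'/t)}X\Big). \]
For the advancing index, $e^{\|X\|}\le\|\Sigma(t')\|\,\|\Xi(t)\|\,k/\delta\le e^\rho$, so the speed is at most $\sqrt N$. For the others, $\|X\|\le D/20+\frac12\log(t'/t)$, so the speed is at most $1$. The Tracking Lemma gives the second bound in \eqref{inv}. The function $\log(x\|\Gamma_j(x)\Xi(t)\|^2)$ is convex in $\log x$ and is at most $-0.9D$ at both ends. Therefore on the barrier, for all $j$,
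\begin{equation}\label{small}
x\|\Xi(x)\|^2\le e^{-0.8D}.
\end{equation}

4. If $j$ has just been advanced to $\Sigma_l$ with $l<m$, a \emph{cavity} of duration $D/20$ follows. Let it start at $t$, and put $v=w_l/|w_l|$ and $\zeta=\Xi(t)v$. Use the single term $j$ of \eqref{trig}, with $c_j=a\zeta/\bar\zeta$ during the first half of the duration and $c_j=-a\zeta/\bar\zeta$ during the second. Here $0\le a\le40$.

With the present $\Delta$ we have $\eta\le e^{-4\lambda}$, so the errors in \eqref{trigM} total at most $e^{-\lambda}$. Up to this error, the transfer matrices at the other $k_i$ and at remote momenta stay equal to $1$. The matrix at $k_j$ stretches $\zeta$ by the factor $e^{aD/40}$ and then returns to $1$. Hence $\|\Xi\Sigma^{-1}\|\le2e^{P+D/40}$ for all indices at the end, as \eqref{inv} requires. Also \eqref{small} holds on the cavity for the other indices.

We have $|\log(t|\zeta|^2)+D|\le2P$. So the integral of $\langle y,v\rangle^2$ over the cavity is at most $e^{-D/2}$ for $a=0$, and at least $e^{D/2}$ for $a=40$. By continuity we can choose $a$ so that
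\begin{equation}\label{cav}
\int\langle y,v\rangle^2dx=|w_l|^2 .
\end{equation}
The transfer matrix has norm at most $2e^D$ on the cavity, and $t|\Sigma_l(t)v^\perp|^2=(t\delta/k)^2e^D$. Thus on the cavity
\begin{equation}\label{cav2}
x\|\Xi(x)\|^2\le e^{2D},\qquad \int\langle y,v^\perp\rangle^2dx\le e^{4D}(t\delta)^2\le e^{-D}.
\end{equation}

5. We treat the indices $j$ one after another, advancing each to its $\Sigma_m$. This takes at most $N$ barriers and $N$ cavities, and ends with a barrier at some point $t_1$. A barrier multiplies the lead by $1-N^{-1/2}\ge e^{-2/\sqrt N}$, and a cavity lowers it by $D/20$. So the lead never falls below $e^{-2\sqrt N}\lambda-ND\ge\Lambda^2D$, as was assumed. On $[t_1,t_2]$ we put $V=0$.

6. Fix $j$ and $\tau=\tau_i$. On $[t_0,t_1]$ define $y^0=\langle y,v\rangle v$ on the cavities of $j$, and $y^0=0$ elsewhere. Let $z^0$ solve \eqref{can} with $y^0$ in place of $y$ and $z^0(t_0)=(1,\tau)$. On a cavity $\langle v,z^0\rangle$ is constant. So by \eqref{cav} the $l$th cavity takes $z^0$ from $z_l$ to $z_{l+1}$, and
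\[ \int_{t_0}^{t_1}\langle y^0,z^0\rangle^2dx=\frac1{p_{ji}}-1,\qquad z^0(t_1)=z_m\perp w_m . \]
Put $S=D/\Lambda$. The norm $\|y^0\|_{L^2}$ and the transfer matrices of the equation for $z^0$ are bounded by $e^{7N^3L}\le e^S$. By \eqref{small} and \eqref{cav2},
\[ \|y-y^0\|_{L^2}^2\le\lambda e^{-0.8D}+Ne^{-D}\le e^{-0.6D}. \]
The coefficients of the two equations thus differ by at most $3e^{S-0.3D}$ in $L^1$. Variation of constants, Gronwall's inequality and \eqref{init} give $|z-z^0|\le e^{-D/4}$ on $[t_0,t_1]$. Hence $\|\langle y,z\rangle-\langle y^0,z^0\rangle\|_{L^2}\le e^{-D/5}$. Adding the contribution of $[0,t_0]$ from the Continuity Lemma, we get
\[ Q(t_1,E_{ji})=Q_0\big(1/p_{ji}+O(e^{-D/6})\big). \]
Next, by \eqref{inv} and the choice of $\Sigma_m$,
\[ |\Xi(t_1)z(t_1)|^2\le Ce^{2P}\delta\big(e^{2S-D/10}+e^{D/10-D/2}\big)\le\delta e^{-D/11}. \]
On $[t_1,t_2]$ the function $R(x,E_{ji})$ is constant, and $t_2R^2\le e^{-D/12}Q_0$. This proves \eqref{mass}, \eqref{deep} and the second part of \eqref{H}.

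Finally, on $[t_0,t_1]$ we have $|z|\ge e^{-S}/2$ and $\|\Xi\|^2\le e^{2D}/t_0$. So
\[ |\Xi z|^2\ge\frac{|z|^2\delta^2}{k^2\|\Xi\|^2}\ge\delta e^{-2\lambda}. \]
This gives the first part of \eqref{H} for $x\ge t_0$, and the Continuity Lemma gives it for $x\le t_0$. The new momenta are resolved at $t_2$, since they are separated by $\delta e^{-L}/(2b)\ge e^P/t_2$.
\end{proof}

\section{A Pruning Lemma}\label{sprune}

The Splitting Lemma needs a long range of scales without branching before each range in which branching occurs. For a set $A$ put
\[ \cL(A)=\{-\log|E-E'|:\ E,E'\in A,\ E\ne E'\}. \]

\begin{lemma}[Pruning Lemma]\label{prune}
Let $\nu$ be a probability measure and $F$ a compact set with $\cN(F,e^{-Y})\le N$. Let $B\ge16$, $\rho_0\ge\log2N$, and let $q\ge1$ be an integer. There are a number $L\in[\rho_0,3\rho_0B^{q-1}]$ and a compact set $G\subset F$ such that
\[ \nu(F\setminus G)\le\frac{3\log^2N}{q}, \]
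and the part of $\cL(G)$ below $Y-\log2N$ is covered by finitely many closed intervals of length $L$ whose mutual distances are at least $BL/4$.
\end{lemma}

\begin{proof}
The set $F$ has fewer than $N$ bounded gaps longer than $e^{-Y}$. Let $e^{-y_1}>\dots>e^{-y_n}$ be their distinct lengths. Let $\mathcal P_l$ be the partition of $F$ by the gaps of length at least $e^{-y_l}$, and $\mathcal P_0=\{F\}$. Members of $\mathcal P_{l-1}$ have diameter at most $2Ne^{-y_l}$, and members of $\mathcal P_n$ at most $2Ne^{-Y}$. Introduce the entropies
\[ \sigma_l=\sum_{I\in\mathcal P_{l-1}}\ \sum_{I'\in\mathcal P_l,\ I'\subset I}\nu(I')\log\frac{\nu(I)}{\nu(I')},\qquad \sigma=\sum_l\sigma_l\le\log N . \]

Write $\sigma(l,\rho)$ for the sum of $\sigma_{l'}$ over $|y_{l'}-y_l|\le\rho$. Call $l$ \emph{bad} for $\rho$ if $\sigma(l,B\rho)\ge2\sigma(l,\rho)$, and \emph{good} otherwise. An index with $\sigma_l>0$ is bad for at most $\log_2(\sigma/\sigma_l)$ of the numbers $\rho=\rho_0B^i$, $0\le i<q$. Since $\sum\sigma_l\log_2(\sigma/\sigma_l)\le\sigma\log_2N$, we can fix one of these $\rho$ with
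\[ \sum_{l\ \rm bad}\sigma_l\le\frac{\log^2N}{q\log2}. \]

For each bad $l$ and each $I\in\mathcal P_{l-1}$, delete all members of $\mathcal P_l$ in $I$ except one of largest measure. A deleted member $I'$ has $\nu(I')\le\nu(I)/2$, so the index $l$ costs measure at most $\sigma_l/\log2$. Let $G$ be what remains. Two points of $G$ either lie in one member of $\mathcal P_n$, or are first separated at a good index $l$. In the second case the corresponding point of $\cL(G)$ lies in $[y_l-\log2N,y_l]$.

For good $l,l'$ we cannot have $2\rho<|y_l-y_{l'}|\le(B-1)\rho$, since the one with the smaller $\sigma(\cdot,\rho)$ would then be bad. So the good $y_l$ form groups of diameter at most $2\rho$ at mutual distances greater than $(B-1)\rho$. Take $L=3\rho$, and for a group with least element $y$ take the interval $[y-\rho,y+2\rho]$.
\end{proof}

\section{The Construction}\label{scon}

Let $h$ satisfy \eqref{reg} and \eqref{slow}, and let $\nu$ be $h$-thin. If $\nu=0$ we take $V=0$, so assume that $\nu$ is a probability measure. The potential is built in stages. Stage $s$ uses $\Lambda=\Lambda_s=2^s$, and only large $s$ occur. We attach the index $s$ to the other parameters when necessary.

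\subsection*{The parameters}
The function $\tilde h(\Lambda)=h(\exp e^\Lambda)$ satisfies $\tilde h(3\Lambda)\le C\tilde h(\Lambda)$ and $\tilde h(\Lambda)\le C\Lambda/\log^4\Lambda$. Condition \eqref{thin} is preserved by finite unions. We can therefore choose nondecreasing sequences of numbers $b_s\to\infty$ and of compact sets $F_s\subset[b_s^{-2},b_s^2]$ with $\nu(F_s)\to1$, growing so slowly that $\Lambda_s\ge\Lambda_0(b_s)$ and
\begin{equation}\label{amp}
C_0(b_s)\sqrt{N_s}=o\big(\tilde h(\Lambda_s)\big),\qquad\text{where } N_s=\max\big\{4,\ \cN\big(F_s,\exp(-e^{3\Lambda_s})\big)\big\}.
\end{equation}
In particular $N_s\le\Lambda_s^2$. Apply the Pruning Lemma to $F_s$ with
\[ Y=e^{3\Lambda},\qquad B=e^{2\sqrt N}\Lambda^{12},\qquad \rho_0=e^{\Lambda/8},\qquad q=\Big\lfloor\frac\Lambda{8\log B}\Big\rfloor\ge cs^4 . \]
We obtain $L_s$ and $G_s$ with $\nu(F_s\setminus G_s)\le C/s^2$. Define $D_s$ and $\lambda_s$ by \eqref{par}. Then $\lambda=BL/\Lambda$, so
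\begin{equation}\label{order}
e^{\Lambda_s/8}\le L_s\le D_s\le\lambda_s\le e^{\Lambda_s/4}\le L_{s+1}.
\end{equation}
We call the intervals given by the lemma the \emph{windows} of stage $s$. They are more than $200\lambda_s$ apart. Choose $Y_s\in[e^{\Lambda_s},2e^{\Lambda_s}]$ at distance at least $100\lambda_s$ from all of them, and put $X_s=e^{Y_s}$. Stage $s$ defines $V$ on $[X_s,X_{s+1}]$.

By the Borel--Cantelli lemma, $\nu$-almost every point lies in $G_s$ for all large $s$. By inner regularity, $\nu$ is carried by a finite or countable family of disjoint nonempty compact sets $K_1,K_2,\dots$, each contained in $G_s$ for all large $s$. We may assume that $K_i$ is the support of $\nu|_{K_i}$. The set $K_i$ enters the construction at a stage $s_i$, where $s_1<s_2<\cdots$ are chosen below. We put $V=0$ on $[0,X_{s_1}]$ and $A_s=\bigcup_{s_i\le s}K_i$. We shall have $A_s\subset G_s\cap G_{s+1}$.

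If $y$ is at distance at least $1$ from $\cL(A_s)$, then $|E-E'|\le e^{-y}$ is an equivalence relation on $A_s$. We call its classes the \emph{cells of level $y$}. They are compact and relatively open, so they have positive measure. For $y\le Y_{s+1}$ there are at most $N_s$ of them. In every set $I$ that occurs as a cell we mark a point $E_I$.

\subsection*{One stage}
The marked points of level $Y_s$ are resolved at $X_s$, by the choice of $Y_s$. Suppose that they satisfy \eqref{H} there. Consider the windows of stage $s$ that meet $\cL(A_s)\cap[Y_s,Y_{s+1}]$. There are at most $N_s$ of them, and the cells do not change between them. Since $A_s\subset G_{s+1}$, they lie in $[Y_s+100\lambda,Y_{s+1}-99\lambda]$.

Take these windows in increasing order. For a window $[y,y+L]$ put $\delta=e^{-y}$. The cells of level $y-1$ have diameter at most $\delta$ and are $e^{200\lambda}\delta$-separated. Those of level $y+L+1$ are $\delta e^{-L}$-separated. Use the Holding Lemma to put the marked points of the former cells at rest at $e^{y-\lambda}$. Then use the Splitting Lemma to pass to the marked points of the latter cells. If a cell $I$ splits into $m$ cells $I'$, take the weights
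\[ p_{I'}=\frac{\nu(I')/\nu(I)+e^{-L}}{1+me^{-L}} . \]
After the last window, use the Holding Lemma up to $X_{s+1}$. The marked points are then at rest at $X_{s+1}$. By \eqref{order}, they satisfy \eqref{H} and \eqref{deep} there with the parameters of stage $s+1$.

All pieces of $V$ are admissible. So \eqref{amp} gives $V=o(h(x)/x)$, and $\int_0^xV\to0$. If $s_1$ is large, then \eqref{env} and the standing assumptions of Section~\ref{shold} hold, and $V$ vanishes on the given bounded interval.

Say that $E$ is \emph{remote in stage $s$} if $\sqrt E\in[1/b_s,b_s]$ and $|\sqrt E-\sqrt{E'}|\ge1/b_s$ for all $E'\in A_s$. A stage consists of cavities, intervals where $V=0$, and applications of the Tracking Lemma of duration at least $D\ge20P$. For remote $E=k^2$, each complete piece $[x,x']$ therefore has $\|M_k(x,x')\|\le(x'/x)^{1/10}$. Allowing for two incomplete pieces, we see that if $E$ is remote in the stages $s',\dots,s$, then
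\begin{equation}\label{rem}
\big(R(x',E)/R(x,E)\big)^{\pm1}\le e^{2P_s}(x'/x)^{1/10},\qquad X_{s'}\le x\le x'\le X_{s+1}.
\end{equation}
Note that $P_s\le(\log\log X_s)^9$.

\subsection*{The choice of $s_i$}
Suppose that $s_1,\dots,s_{i-1}$ have been chosen, and continue the construction indefinitely with $K_1,\dots,K_{i-1}$ alone. Let $U_i\subset(0,\infty)$ be a compact neighborhood of $K_i$ disjoint from these sets. All of $U_i$ is remote from some stage on. Hence \eqref{rem} holds on $U_i$ for $1\le x\le x'\le X_s$, with an additional factor independent of $s$. Integrating, we get
\[ Q(x,E)\le C_ie^{4P_s}X_sR(x,E)^2\quad(x\le X_s),\qquad X_sR(X_s,E)^2\le C_ie^{4P_s}Q(X_s,E). \]
So for all large $s$, every $E\in U_i$ satisfies \eqref{H} at $X_s$, and also
\begin{equation}\label{light}
R(x,E)^2>x^{-1/4},\qquad \sqrt{X_s}\le x\le X_s .
\end{equation}
Take such an $s>s_{i-1}$ as $s_i$, and keep the potential on $[0,X_{s_i}]$. We also take $s_i$ so large that $K_i\subset G_s$ for $s\ge s_i$, that $K_i$ is farther than $1/X_{s_i}$ from the earlier sets, and that $U_i$ contains every $E>0$ with $|\sqrt E-\sqrt{E'}|<1/b_{s_i}$ for some $E'\in K_i$. This completes the construction.

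\section{The Size of the Singular Spectrum}\label{ssize}

Here we prove (a)$\Rightarrow$(b), together with a lemma needed to identify $\mus$ for the potential just built. Fix a compact interval $J\subset(0,\infty)$. Constants may now depend on $J$.

\begin{lemma}\label{loc}
Let $r$ be small and $|V|\le r$ on $[x,\infty)$. If an interval $I$ of length $r$ meets $J$, then $\int_IR(x,E)^2\,d\mu(E)\le Cr$.
\end{lemma}

\begin{proof}
Fix $k^2\in I$, and let $\ell=c/r$ with $c$ small. By \eqref{pruf}, for $E\in I$ the function $\zeta(\cdot,E)$ stays within $Cc|\zeta(x,E)|$ of $\zeta(x,E)$ on $[x,x+\ell]$. Hence
\[ \Big|\int_x^{x+\ell}u(t,E)e^{-ikt}\,dt\Big|\ge\frac\ell4|\zeta(x,E)|\ge\frac\ell8R(x,E). \]
By Parseval's identity, the square of the left side has $\mu$-integral $\ell$.
\end{proof}

In the rest of this section $V=o(h(x)/x)$, with $h$ satisfying \eqref{reg}. Put $g(x)=1+\sup_{t\le x}(1+t)|V(t)|$. Then $g=o(h)$, and \eqref{reg} implies $g(x)\le(\log\log x)^C$ for large $x$. The next lemma is the almost orthogonality argument of Kiselev, Last and Simon \cite{KLS}.

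\begin{lemma}\label{orth}
Let $X$ be large, let $X\le Y\le X^{\log X}$, and let the energies $E_j\in J$ be $X^{-1/3}$-separated. Then
\[ \sum_j\log^2\frac{R(Y,E_j)}{R(X,E_j)}\le Cg(Y)^2\log^2Y . \]
\end{lemma}

\begin{proof}
Let $\theta_j$ be the angle of $u(\cdot,E_j)$ with $k_j=\sqrt{E_j}$. By \eqref{pruf}, the $j$th logarithm is $(2k_j)^{-1}\langle xV,\sin2\theta_j\rangle$, with the inner product of $L^2([X,Y],dx/x)$. We have $\|xV\|^2\le g(Y)^2\log Y$ and $\|\sin2\theta_j\|^2\le\log Y$. Since $|\theta_j'-k_j|\le Cg(Y)/x$, integration by parts gives $|\langle\sin2\theta_i,\sin2\theta_j\rangle|\le Cg(Y)X^{-2/3}$ for $i\ne j$. There are at most $CX^{1/3}$ energies, so the Gram matrix has norm at most $2\log Y$.
\end{proof}

Put $x_n=\exp(2^n)$. The following argument is related to the treatment of Coulomb decay in the published version of \cite{K}.

\begin{lemma}\label{heavy}
For $\mus$-almost every $E$, we have $R(x_n,E)^2\le x_n^{-1/4}$ for all large $n$.
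\end{lemma}

\begin{proof}
Let $Z_n$ be the set of $E\in J$ with $|\log(R(x_{n+1},E)/R(x_n,E))|>2^{-n}$. By Lemma~\ref{orth}, it is covered by $C\,17^n$ intervals of length $2x_n^{-1/3}$. By Lemma~\ref{loc},
\[ \mu\{E\in Z_n:R(x_n,E)^2>x_n^{-1/4}\}\le C\,17^nx_n^{-1/12}, \]
which is summable. So for $\mu$-almost every $E\in J$ and all large $n$, the inequality $R(x_n,E)^2>x_n^{-1/4}$ implies $E\notin Z_n$. It then implies the same inequality for $n+1$. Thus either the conclusion holds at $E$, or $E\notin Z_n$ for all large $n$. In the second case $\inf_nR(x_n,E)>0$. By Lemma~\ref{loc}, the restriction of $\mu$ to $\{E\in J:\inf_nR(x_n,E)^2\ge c\}$ has density at most $C/c$. The second case is therefore $\mus$-null.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
By Lemma~\ref{heavy}, the measure $\mus|_J$ is carried by the compact sets
\[ \{E\in J:R(x_n,E)^2\le x_n^{-1/4}\text{ for all }n\ge m\},\qquad m=1,2,\dots. \]
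Let $x$ be large, and let $E_j$ be $1/x$-separated points in one of these sets. Put $X=x^3$, and choose $Y=x_n\in[X^{(\log X)/2},X^{\log X}]$. By \eqref{pruf}, $R(X,E_j)\ge X^{-Cg(X)}$. Hence
\[ \log\frac{R(X,E_j)}{R(Y,E_j)}\ge\frac18\log Y-Cg(X)\log X\ge\frac1{10}\log Y . \]
By Lemma~\ref{orth} the number of points is at most $Cg(Y)^2$. This is $o(h(x)^2)$ by \eqref{reg}.
\end{proof}

\section{The Singular Part and the Wave Operators}\label{sid}

\begin{proof}[Proof of {\rm(b)}$\Rightarrow${\rm(a)}]
Let $V$ be the potential of Section~\ref{scon}. We first show that $\mus$ is carried by $\bigcup K_i$. Let $E>0$ lie outside this union. If $E\in U_i$ for infinitely many $i$, then \eqref{light} gives $R(x_n,E)^2>x_n^{-1/4}$ for infinitely many $n$. Otherwise $E$ is remote in all late stages, and \eqref{rem} gives the same conclusion. By Lemma~\ref{heavy}, such $E$ form a $\mus$-null set.

Each $K_i$ has Lebesgue measure zero, so it remains to show that $\mu$ and $\nu$ are equivalent on $K_i$. Let $s>s_i$. For a cell $I\subset K_i$ of level $Y_s$ write $Q_I=Q(X_s,E_I)$. Below, $\epsilon_s$ denotes quantities that tend to zero and do not depend on $I$. The point $E_I$ is at rest at the end of stage $s-1$, and $I$ has diameter at most $e^{-100\lambda_s}/X_s$. So \eqref{upper} gives
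\begin{equation}\label{up}
\mu(I)\le(1+\epsilon_s)/Q_I .
\end{equation}

Follow the product of $\nu(\text{cell})$ and the value of $Q$ at the marked point. Each holding or splitting in a stage $r\ge s$ increases it by a factor at most $1+e^{-P_r}$, and that stage has at most $2N_r+1$ such steps. Therefore every cell $I'\subset I$ of a later level $Y_r$ satisfies
\begin{equation}\label{prod}
Q_{I'}\,\nu(I')\le(1+\epsilon_s)\,Q_I\,\nu(I).
\end{equation}

Define $V_r=V$ on $[0,X_r]$. Continue $V_r$ to infinity by the Tracking Lemma, with the parameters and marked points of the end of stage $r-1$, along symmetric paths that contract each $\zeta(X_r,E_{I'})$ by the factor $X_r/x$. Then
\[ \int_{X_r}^\infty R(x,E_{I'})^2\,dx\le e^{2P}X_rR(X_r,E_{I'})^2\le e^{-P}Q_{I'} . \]
So $E_{I'}$ is an eigenvalue of $H_{V_r}$, and its spectral mass $\|u\|_{L^2}^{-2}$ is at least $(1-e^{-P})/Q_{I'}$. The spectral measures $\mu_r$ of $H_{V_r}$ converge vaguely to $\mu$, because $V_r=V$ on $[0,X_r]$ and $H_V$ is in the limit point case. Hence $\mu(I'')\ge\limsup_r\mu_r(I'')$ for every compact $I''$. Summing \eqref{prod} over the cells $I'$ contained in a cell $I''\subset I$, we get
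\[ \mu(I'')\ge\frac{1-\epsilon_s}{Q_I}\,\frac{\nu(I'')}{\nu(I)} . \]

Every relatively open subset of $I$ is a countable disjoint union of cells. By outer regularity, the last inequality holds for all Borel sets $I''\subset I$. Thus $\nu\ll\mu$ on $K_i$. Comparing with \eqref{up}, we also see that the part of $\mu|_I$ singular with respect to $\nu$ has mass at most $2\epsilon_s/Q_I\le4\epsilon_s\mu(I)$. Summing over $I$ and letting $s\to\infty$ gives $\mu\ll\nu$ on $K_i$.

Finally, Christ and Kiselev \cite{CK} proved that the wave operators exist whenever $V\in L^p$ for some $1<p<2$ and $\lim_{x\to\infty}\int_0^xV$ exists. Our potential has both properties. This completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A step function $h_0$ that increases by $1$ at sufficiently sparse points satisfies \eqref{reg} and \eqref{slow}, and $h_0\le h$ for large $x$. Consider the open intervals with rational positive ends that meet $S$. Each contains a Cantor subset of $S$ whose $2^n$ pieces of generation $n$ are as small as we please. So this subset can be made to satisfy \eqref{thin} for $h_0$. Let $\nu$ be a sum, with summable positive weights, of continuous probability measures on these sets and of point masses at the points of $Z$. Apply Theorem~\ref{main} to $h_0$ and $\nu$, with $V$ vanishing wherever $h_0>h$.
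\end{proof}

\section{Beyond the Double Logarithm}\label{sfail}

The idea is that a potential $O(h/x)$ cannot prepare in advance for an arithmetic progression of many more than $h\log\log x$ energies. Each such progression then sends a definite amount of mass into the absolutely continuous part.

We use the sum rule inequality of Deift and Killip \cite{DK}, in the form given in \cite{KS}. If $V\in L^2$, and $m_X(E)$ is the boundary value of the Weyl function of $V$ on $[X,\infty)$, then
\begin{equation}\label{sum}
\int_0^\infty G(k^2)\,k^2dk\le C\int_X^\infty V^2dx,\qquad G(k^2)=\log\frac{|m_X(k^2)+ik|^2}{4k\Im m_X(k^2)}\ge0 .
\end{equation}
Let $\mu'$ be the density of the absolutely continuous part of $\mu$. Constancy of Wronskians gives, for almost every $E=k^2$,
\begin{equation}\label{dens}
\pi\mu'(E)=\frac{\Im m_X}{|u'(X,E)-m_Xu(X,E)|^2}\ge\frac{\Im m_X}{(k^2+|m_X|^2)R(X,E)^2}\ge\frac{e^{-G(E)}}{4kR(X,E)^2}.
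\end{equation}

\begin{proof}[Proof of Theorem~\ref{fail}]
1. Let $\omega_s=\sqrt{\log(s+2)}$ and $t_0=n_0=1$. Given $t_s$, put
\[ h_s=h(t_s),\qquad m_s=\Big\lfloor\frac{h_s^2}{\omega_sn_{s-1}}\Big\rfloor,\qquad n_s=m_sn_{s-1},\qquad \delta_s=\frac{m_s}{t_s}. \]
By the hypotheses on $h$, we can choose large numbers $t_s$ inductively so that $m_s\ge2$ and
\begin{equation}\label{choice}
\delta_s\le\frac1{4t_{s-1}},\qquad m_s\ge s\,h_s(\log\log t_s+\log h_s).
\end{equation}
Let $K$ be the set of sums $1+\sum_sj_s/t_s$ with integers $0\le j_s<m_s$. Let $\nu$ be the law of this sum when the $j_s$ are independent and uniform. For each $s$, the set $K$ lies in $n_{s-1}$ intervals $[a,a+\delta_s]$. Each of them consists of $m_s$ intervals of length $1/t_s$ and $\nu$-measure $1/n_s$. Since $h(x)^2/x$ is eventually nonincreasing, for $t_{s-1}\le x\le t_s$ and large $s$ we have
\[ \cN(K,1/x)\le n_{s-1}+n_sx/t_s\le2h(x)^2/\omega_{s-1}. \]
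So $K$ satisfies \eqref{thin}.

2. Suppose that $V=O(h/x)$ and that $\nu$ is not singular with respect to $\mu$. Then there are $\beta>0$ and a set of $\nu$-measure at least $\beta$ on which $\mu\ge\beta\nu$. Put $X=\kappa t_s$, with a small constant $\kappa$ to be fixed, and let $s$ be large. By \eqref{choice}, $|V|\le\delta_s$ on $[X,\infty)$. So Lemma~\ref{loc} gives $\int_KR(X,E)^2d\mu\le Cn_s/t_s$. By Chebyshev's inequality,
\begin{equation}\label{Rsmall}
R(X,E)^2\le Cn_s/t_s
\end{equation}
on a set of $\nu$-measure at least $\beta/2$. We can thus choose at least $\beta n_s/6$ points $E_i\in K$ satisfying \eqref{Rsmall} such that the intervals $I_i=[E_i-1/t_s,E_i+1/t_s]$ do not overlap.

3. On $[a-\delta_s,a+2\delta_s]$ use the variables \eqref{pruf} with the fixed momentum $k=\sqrt a$. By \eqref{dtheta}, $\theta$ increases with $E$. Let $\phi(x)$ be the difference of its values at the two ends. In the variable $y=\log(1+x)$, for $x\le X$,
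\[ \frac{d\phi}{dy}\le C\delta_se^y+Ch_s|\sin\phi| . \]
Let $Y=\log(1/\delta_s)$. For $\rho=1,2,4,\dots$ and $y\in[Y-2\rho,Y-\rho]$, the right side is at most $Ch_s(e^{-\rho}+|\sin\phi|)$. Since $\int_0^\pi(e^{-\rho}+\sin\phi)^{-1}d\phi\ge\rho$, the function $\phi$ gains at most $Ch_s$ on each such interval. At most $C\log\log t_s$ of them meet $y\ge0$. For $y\ge Y-1$ the gain is at most $C\kappa m_s+Ch_s\log m_s$.

By \eqref{choice}, it follows that $\phi(X)\le C\kappa m_s$ for large $s$, with $C$ independent of $\kappa$. Therefore $\theta(X,\cdot)$ increases by more than $1$ on at most $C\kappa n_s$ of the intervals $I_i$. Fix $\kappa$ so that at least $\beta n_s/12$ intervals remain.

4. On a remaining interval $I_i$ put $\theta_i=\theta(X,E_i)$ and
\[ f(E)=k^{-1}u'(X,E)\cos\theta_i+u(X,E)\sin\theta_i=|\zeta|\cos(\theta-\theta_i)\ge|\zeta|/2 . \]
This function is entire of order $1/2$. Its zeros are real, being eigenvalues of a self-adjoint problem on $[0,X]$. By Hadamard's theorem, $\log f$ is concave on $I_i$. Hence $f\le f(E_i)=|\zeta(X,E_i)|$ on at least one half of $I_i$. So \eqref{Rsmall}, with a larger constant, holds on a set $\Omega\subset[1/2,3]$ of Lebesgue measure at least $cn_s/t_s$.

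5. We have $\int_X^\infty V^2\le Ch_s^2/t_s\le C\omega_sn_s/t_s$. By \eqref{sum}, $G\le C\omega_s$ on at least half of $\Omega$. There \eqref{dens} gives $\mu'\ge\eta_s=ce^{-C\omega_s}t_s/n_s$. By \eqref{choice}, $t_s/n_s\ge4t_{s-1}/n_{s-1}$, so $\eta_s\ge2\eta_{s-1}$ for large $s$. Summing over large $s$, we obtain
\[ \int_{1/2}^3\mu'\,dE\ge\frac12\sum_s\eta_s\,\big|\{E\in[1/2,3]:\mu'(E)\ge\eta_s\}\big|\ge c\sum_se^{-C\omega_s}=\infty . \]
This contradicts the local finiteness of $\mu$.
\end{proof}

\section{Discussion}

Theorems~\ref{main} and~\ref{fail} leave open the range between $\log\log x/(\log\log\log x)^4$ and $\log\log x$. The triple logarithm enters only through the Pruning Lemma, where it makes the discarded masses summable. Removing it would seem to require a Splitting Lemma that allows branching at other scales while the cavities are being built.

For faster growing $h$, and in particular for power decay, we have no characterization. The set in Theorem~\ref{fail} has covering numbers that fall short of $h^2$ only by a very slowly growing factor. It is natural to ask whether the stronger condition $\cN(K,1/x)=O(h(x)^{2-\epsilon})$ is sufficient for all such $h$.

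\end{document}
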